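# Sharp limit theorems for the size of supercritical oriented percolation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider supercritical oriented bond percolation in two dimensions, started from the origin and conditioned to survive. Tzioufas gave a central limit theorem, without a rate, for the number $|\xi_n|$ of sites reached at level $n$, centred by a random quantity. For every $p\in(p_c,1)$ we determine the joint generating function of $|\xi_n|$ and the two edges in a fixed complex neighbourhood of the origin, up to an exponentially small error. We deduce a joint local limit theorem with relative error $O(1/n)$, valid for deviations of order $n$. We also obtain the central limit theorem with deterministic centring and, for both centrings, Berry–Esseen bounds of order $n^{-1/2}$ and Cramér tail estimates. Finally, we show that the anticipated law of the iterated logarithm is false and prove the law that replaces it.

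## 1. Introduction

The sites are the pairs $(x,n)\in\mathbb Z^2$ with $x+n$ even. Each bond from $(x,n)$ to $(x\pm1,n+1)$ is open with probability $p$, independently. Throughout, $p_c<p<1$. Let $\xi_n$ be the set of $x$ such that an open path leads from $(0,0)$ to $(x,n)$. Put
$$\Omega_n=\{\xi_n\ne\emptyset\},\quad \Omega_\infty=\bigcap_n\Omega_n,\quad \rho_n=\mathbb P(\Omega_n),\quad \rho=\mathbb P(\Omega_\infty),\quad \bar{\mathbb P}=\mathbb P(\,\cdot\mid\Omega_\infty).$$
On $\Omega_n$ put
$$R_n=\tfrac12\max\xi_n,\qquad L_n=-\tfrac12\min\xi_n,\qquad d_n=R_n+L_n+1,\qquad X_n=(R_n,L_n,|\xi_n|).$$
Let $\alpha\in(0,1]$ be the edge speed, so that $R_n/n$ and $L_n/n$ tend to $\alpha/2$, $\bar{\mathbb P}$-a.s. Let $\sigma^2=\sum_{x\in2\mathbb Z}\operatorname{Cov}(\eta(0),\eta(x))$, where $\eta$ has the upper invariant law. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

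### Previous results

Durrett and Griffeath [3] (see also [2]) proved the strong law $|\xi_n|/n\to\alpha\rho$. Galves and Presutti [5] and Kuczek [7] proved the central limit theorem for the edge: $(2R_n-\alpha n)/\sqrt n\Rightarrow N(0,\sigma_e^2)$. Durrett and Schonmann [4] proved exponential large deviation estimates for the density of the upper invariant measure.

The central limit problem for $|\xi_n|$ was posed by Durrett [2, §13], with a heuristic in which the edges contribute to the fluctuations. The best result on it that I know is the main theorem of Tzioufas [9]: under $\bar{\mathbb P}$,
$$U_n:=\frac{|\xi_n|-\rho_nd_n}{\sigma\sqrt{d_n}}\ \Rightarrow\ N(0,1).$$
This has no rate, and its random centring removes the contribution of the edges. It does not by itself determine the limit law of
$$V_n:=\frac{|\xi_n|-\alpha\rho n}{\sigma_*\sqrt n},\qquad \sigma_*^2:=\alpha\sigma^2+\tfrac12\rho^2\sigma_e^2 .$$
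A corresponding law of the iterated logarithm is anticipated in [9, §2.1].

The argument in the arXiv version of [9] uses the assertion that $Y_{n+\tau}-Y_n\to0$ for every sequence $(Y_n)$ and every finite random time $\tau$. This fails for $Y_n=(-1)^n$ and $\tau=1$. No result of [9] is used below.

### New results

**Theorem 1 (generating function).** There are functions $\lambda,\kappa$ holomorphic near $0\in\mathbb C$, and $\Psi$ holomorphic near $0\in\mathbb C^3$, all real at real arguments, and there is $c>0$, such that
$$\bar{\mathbb E}\,e^{uR_n+vL_n+z|\xi_n|}=\Psi(u,v,z)\,e^{n\Lambda(u,v,z)}\big(1+O(e^{-cn})\big)$$
uniformly in a fixed neighbourhood of $0\in\mathbb C^3$, where
$$\Lambda(u,v,z)=\lambda(u+\kappa(z))+\lambda(v+\kappa(z)).$$
Moreover $\Psi(0)=1$, both $\sigma$ and $\sigma_e$ are positive, and
$$\lambda(u)=\tfrac12\alpha u+\tfrac18\sigma_e^2u^2+O(u^3),\qquad \kappa(z)=\rho z+\tfrac12\sigma^2z^2+O(z^3).$$

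Thus $\mu:=\nabla\Lambda(0)=(\alpha/2,\alpha/2,\alpha\rho)$. The Hessian of $\Lambda$ at $0$ is the positive definite form
$$\tfrac14\sigma_e^2(u+\rho z)^2+\tfrac14\sigma_e^2(v+\rho z)^2+\alpha\sigma^2z^2 .$$
For $x$ near $\mu$, let $\theta(x)$ be the solution near $0$ of $\nabla\Lambda(\theta)=x$, and let $I(x)=\theta(x)\cdot x-\Lambda(\theta(x))$. Define the local Legendre transforms $\lambda^*$ and $\kappa^*$ in the same way.

**Theorem 2 (local limit theorem up to linear deviations).** There is $\varepsilon>0$ such that, uniformly over $k\in(\frac n2+\mathbb Z)^2\times\mathbb Z$ with $|k/n-\mu|\le\varepsilon$,
$$\bar{\mathbb P}(X_n=k)=\frac{\Psi(\theta)\,e^{-nI(k/n)}}{\sqrt{\det\big(2\pi n\nabla^2\Lambda(\theta)\big)}}\Big(1+O\Big(\frac1n\Big)\Big),\qquad\theta=\theta(k/n).$$
The rate function is
$$I(x)=\lambda^*(x_1)+\lambda^*(x_2)+(x_1+x_2)\,\kappa^*\Big(\frac{x_3}{x_1+x_2}\Big).\tag{1}$$
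The asymptotic formula also holds for every subvector of $X_n$, in particular for $|\xi_n|$ alone. In that case the omitted variables are set to $0$ in $\Lambda$ and $\Psi$, and $\theta$ and $I$ are defined from the restricted $\Lambda$.

**Theorem 3 (Cramér and Berry–Esseen estimates).** There is $\varepsilon>0$ such that, for $Y_n=U_n$ and for $Y_n=V_n$, and for all large $n$,
$$\frac{\bar{\mathbb P}(\pm Y_n>x)}{1-\Phi(x)}=\exp O\Big(\frac{1+x^3}{\sqrt n}\Big),\qquad 0\le x\le\varepsilon\sqrt n,\tag{2}$$
$$\sup_x\big|\bar{\mathbb P}(Y_n\le x)-\Phi(x)\big|=O(n^{-1/2}).\tag{3}$$
For $U_n$, both estimates also hold conditionally on $(R_n,L_n)$, uniformly over values of $R_n$ and $L_n$ within $\varepsilon n$ of $\alpha n/2$. The order $n^{-1/2}$ is optimal for $V_n$ and for these conditional laws.

**Theorem 4 (law of the single logarithm).** For either sign, $\bar{\mathbb P}$-almost surely,
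$$\limsup_{n\to\infty}\frac{\pm U_n}{\sqrt{2\log n}}=1,\qquad \limsup_{n\to\infty}\frac{\pm(|\xi_n|-\alpha\rho n)}{\sqrt{2n\log n}}=\sigma\sqrt\alpha .$$

So the law of the iterated logarithm fails for both centrings. Note that $\sigma\sqrt\alpha<\sigma_*$: the edges contribute to the limit law, but not to the almost sure envelope.

### Method

We combine two renewal structures. The first runs in time along each edge and is Kuczek's [7]. The second runs in space along level $n$, has complex weights, and comes from an expansion over vacant sites. The main work is to join them when the interval being counted has random endpoints.

The expansion is in the spirit of Ott's [8] for the Ising model. Renewal equations are used as in Ornstein–Zernike theory [1]. The passage from generating functions to limit theorems follows the classical saddle point and quasi-power method; see Hwang [6].

## 2. Preliminaries

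From now on **we divide all horizontal coordinates by 2**. Level $n$ is then $\frac n2+\mathbb Z$, steps are $\pm\frac12$, and $\xi_n$ has endpoints $-L_n$ and $R_n$. Write $\mathbf r_k=(R_k,k)$ and $\mathbf l_k=(-L_k,k)$. For a site $s$, write $s\to n$ if an open path leads from $s$ to level $n$, where $n=\infty$ is allowed. Let $\mathcal F_k$ be generated by the bonds below level $k$. Constants $c,C>0$ may depend on $p$ and change from line to line.

Let $\tau=\inf\{n:\xi_n=\emptyset\}$. Besides the existence of $\alpha$ and Harris' inequality, we use two standard estimates [2, §§3, 11, 12]:
$$\mathbb P(n<\tau<\infty)\le Ce^{-cn},\qquad \mathbb P(\Omega_n,\ R_n\le\alpha n/4)\le Ce^{-cn}.\tag{4}$$

### The stationary field

Let $\tau(x,n)$ be the least $m\ge1$ such that no site of level $n-m$ is joined to $(x,n)$, or $\infty$ if there is no such $m$. By reversing the bonds, it has the law of $\tau$. Put
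$$\eta_n(x)=1\{\tau(x,n)=\infty\},\qquad \eta_n^h(x)=1\{\tau(x,n)>h\},\qquad S_n[a,b]=\sum_{a\le x\le b}\eta_n(x),$$
where the sum runs over sites of level $n$. The field $\eta_0$ has the upper invariant law. The variable $\eta^h_n(x)$ depends only on bonds between levels $n-h$ and $n$ within horizontal distance $h/2$ of $x$. By (4),
$$\mathbb P\big(\eta_n(x)\ne\eta_n^h(x)\big)\le Ce^{-ch}.\tag{5}$$
On $\Omega_n$, an open path from level $0$ to a site between $\mathbf l_n$ and $\mathbf r_n$ must meet an open path from the origin to $\mathbf l_n$ or to $\mathbf r_n$. Hence
$$|\xi_n|=\sum_{-L_n\le x\le R_n}\eta_n^n(x)\quad\text{on }\Omega_n.\tag{6}$$

### Break times

We use the following two facts and their mirror images.

**(P1)** If $\mathbf r_k\to n$, with $k\le n<\infty$, then $\mathbf r_k$ is joined to $\mathbf r_n$.

Indeed, take an open path from $\mathbf r_k$ to level $n$. An open path from the origin to $\mathbf r_n$ is weakly to its left at level $k$ and weakly to its right at level $n$. So the two paths meet.

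**(P2)** If $j\le k\le n\le\infty$ and $\mathbf r_k\to n$, then $\mathbf r_j\to n$ if and only if $\mathbf r_j\to k$.

This follows from (P1). For $k\ge m\ge1$ define the $\mathcal F_k$-measurable events
$$E_k=\Omega_k\cap\{\mathbf r_j\not\to k\text{ for all }0<j<k\},$$
$$E_{m,k}=\Omega_k\cap\{\text{no }j\in[m,k)\text{ has both }\mathbf r_j\to k\text{ and }\mathbf l_j\to k\}.$$

**Lemma 5.** $\mathbb P(E_{m,k})\le Ce^{-c(k-m)}$ and $\mathbb P(E_k)\le Ce^{-ck}$.

*Proof.* Let $t_0=m$. Given $t_i<\infty$, let $t_{i+1}$ be the first level that at least one of $\mathbf r_{t_i},\mathbf l_{t_i}$ fails to reach. (If $\xi_{t_i}=\emptyset$, use a fixed site of level $t_i$ in place of both.) These are stopping times. By Harris' inequality, $\mathbb P(t_{i+1}=\infty\mid\mathcal F_{t_i})\ge\rho^2$. So by (4), for small $b>0$,
$$\mathbb E\big[e^{b(t_{i+1}-t_i)};\,t_{i+1}<\infty\mid\mathcal F_{t_i}\big]\le1-\rho^2+2\,\mathbb E[e^{b\tau}-1;\,\tau<\infty]<1 .$$
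Summing a geometric series, the last finite time $t_*$ in this sequence satisfies $\mathbb Ee^{b(t_*-m)}\le C$. Finally, $E_{m,k}\subset\{t_*\ge k\}$ and $E_k\subset E_{1,k}$. ∎

On $\Omega_n$, call $k\le n$ a *break time* if $\mathbf r_k\to n$. By (P2), the event that $\Omega_n$ occurs and the first positive break time equals $k$ is
$$E_k\cap\{\mathbf r_k\to n\}.\tag{7}$$
On this event, by (P1), the right edge from time $k$ to time $n$ is that of the cluster of $\mathbf r_k$. Taking $n=\infty$ gives $\sum_k\mathbb P(E_k)=1$. It also gives Kuczek's observation that, under $\bar{\mathbb P}$, the increments of $(R_k,k)$ between break times are i.i.d. Their law is that of a pair $(\Delta,K)$ with
$$\mathbb P(\Delta=x,K=k)=\mathbb P(E_k,R_k=x).$$
This pair equals $(\frac12,1)$ with probability $p$, and $(-\frac12,1)$ with probability $p(1-p)$.

**Lemma 6.** Let $N,h\ge1$. Outside an event of probability at most $CNe^{-ch}$, if $\Omega_N$ occurs then an open path joins the origin to $\mathbf r_N$ inside $\{x\ge-h\}$.

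*Proof.* By (P1) and (P2), the probability that $j$ and $j+k$ are consecutive break times is at most $\mathbb P(E_k)$. By Lemma 5 we may therefore assume that consecutive break times differ by at most $h$. By (4) we may assume that $R_k\ge0$ for $h\le k\le N$. Then $R_k\ge-h/2$ for all $k\le N$. Both $0$ and $N$ are break times. Use (P1) to join the sites $\mathbf r_k$ at successive break times. Each piece stays within horizontal distance $h/2$ of its starting point. ∎

### Renewal equations

**Lemma 7.** Let $g_k(\zeta)$, $k\ge1$, and $b_k(\zeta)$, $k\ge0$, be holomorphic and uniformly $O(e^{-ck})$ near $\zeta_0\in\mathbb C^d$. Suppose that $y_n=b_n+\sum_{k=1}^ng_ky_{n-k}$ for $n\ge0$. Then the following hold uniformly near $\zeta_0$, for some $c'>0$.

(a) If $\sum_k|g_k(\zeta_0)|<1$, then $y_n=O(e^{-c'n})$.

(b) If $(g_k(\zeta_0))$ is a probability distribution with $g_1(\zeta_0)>0$, then $y_n=B(\zeta)e^{n\phi(\zeta)}+O(e^{-c'n})$. Here $B$ is holomorphic, and $\phi$ is the holomorphic solution of $\sum_kg_k(\zeta)e^{-k\phi}=1$ with $\phi(\zeta_0)=0$.

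*Proof.* We have $\sum y_ns^n=(\sum b_ns^n)/D(s,\zeta)$, where $D=1-\sum g_ks^k$. In the closed unit disc, $D(\cdot,\zeta_0)$ has no zero in case (a), and only the simple zero $s=1$ in case (b). The same is true in a slightly larger closed disc $|s|\le e^{c'}$. By Rouché's theorem the number of zeros is unchanged for $\zeta$ near $\zeta_0$. Move the contour in Cauchy's formula for $y_n$ to $|s|=e^{c'}$. In case (b), the residue at $s=e^{-\phi(\zeta)}$ gives the main term. ∎

## 3. Factorisation along a level

In this section $S=S_0$. The next proposition allows arbitrary bounded functions of the bonds at the two ends of an interval. These will later carry all the information about the edges.

**Proposition 8.** There are functions $\kappa$ and $A$, holomorphic near $0$, with $\kappa(0)=0$ and $A(0)=1$, such that the following hold uniformly for small $z\in\mathbb C$. Let $h\ge1$ and $j\ge0$ be integers. Let $F$ depend only on the bonds in $\{x\le-h\}$ and $G$ only on the bonds in $\{x\ge h\}$, with $|F|,|G|\le1$. Then
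$$\mathbb E\big[Fe^{zS[-2h,2h]}G\big]=A(z)^{-1}\,\mathbb E\big[Fe^{zS[-2h,0]}\big]\,\mathbb E\big[e^{zS[0,2h]}G\big]+O(e^{-ch}),\tag{8}$$
$$\mathbb E\big[e^{zS[-j,2h]}G\big]=e^{j\kappa(z)}\,\mathbb E\big[e^{zS[0,2h]}G\big]+O(e^{C|z|j-ch}),\tag{9}$$
$$\mathbb E\,e^{zS[0,j]}=A(z)e^{j\kappa(z)}+O(e^{-cj}).\tag{10}$$
Moreover $\kappa'(0)=\rho$ and $\kappa''(0)=\sigma^2>0$.

*Proof.* **Expansion.** Let *column* $i\in\mathbb Z$ consist of the bonds whose midpoints have horizontal coordinate in $(i-\frac12,i+\frac12)$. A *mark* is a pair of integers $(i,m)$ with $m\ge1$. Its *centre* is $i$ and its *span* is $[i-m,i+m]$. The event $\{\tau(i,0)=m\}$ depends only on the columns in the span.

Put $\omega=e^{-z}-1$. For a finite set $\Gamma$ of marks with distinct centres, let
$$\chi(\Gamma)=\prod_{(i,m)\in\Gamma}\omega\,1\{\tau(i,0)=m\}.$$
Since $e^{z\eta_0(i)}=e^z\big(1+\omega\sum_m1\{\tau(i,0)=m\}\big)$, we have
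$$e^{zS[a,b]}=e^{z(b-a+1)}\sum_{\Gamma:\text{ centres in }[a,b]}\chi(\Gamma).\tag{11}$$
Call an integer $j$ a *cut* of $\Gamma$ if no span contains both $j$ and $j+1$.

**Long stretches without cuts have small weight.** By (4), we can fix $\beta>0$ with $M:=\mathbb E[e^{9\beta\tau};\tau<\infty]<\infty$. We claim that, for finite sets $H,J\subset\mathbb Z$ and $|z|\le1$,
$$\sum_{\Gamma:\text{ centres in }H,\text{ no cut in }J}\mathbb E|\chi(\Gamma)|\le e^{C|z||H|-\beta|J|}.\tag{12}$$
The spans of such a $\Gamma$ cover $J$. Selecting greedily in order of decreasing length gives a subset $\Gamma'$ with disjoint spans whose threefold enlargements cover $J$. Hence $|J|\le3\sum_{\Gamma'}(2m+1)\le9\sum_{\Gamma'}m$.

For fixed $\Gamma'$ we have, pointwise, $\sum_{\Gamma\supset\Gamma'}|\chi(\Gamma)|\le(1+|\omega|)^{|H|}|\chi(\Gamma')|$. Since the spans of $\Gamma'$ are disjoint, $\mathbb E|\chi(\Gamma')|$ factorises. The left side of (12) is therefore at most
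$$(1+|\omega|)^{|H|}e^{-\beta|J|}\sum_{\Gamma'}\prod_{(i,m)\in\Gamma'}|\omega|e^{9\beta m}\mathbb P(\tau=m)\le(1+|\omega|)^{|H|}(1+M|\omega|)^{|H|}e^{-\beta|J|}.$$
This proves (12).

**Renewal between cuts.** Let $Q_k$ be the sum of $\mathbb E\chi(\Gamma)$ over all $\Gamma$ with spans in $[1,k]$, so that $Q_0=1$. Let $q_k$ be the same sum restricted to $\Gamma$ with no cut in $[1,k)$. Splitting at the first positive cut and using independence of columns gives $Q_k=\sum_{j=1}^kq_jQ_{k-j}$ for $k\ge1$.

By (12), $|q_k|\le Ce^{-\beta k/2}$ for small $z$. At $z=0$ we have $q_1=1$ and $q_k=0$ for $k\ge2$. Lemma 7(b) gives
$$Q_k=B(z)e^{k\phi(z)}+O(e^{-\gamma k}),\qquad\phi(0)=0.\tag{13}$$
We may assume that $0<\gamma\le\beta/4$, and then that $|\phi(z)|\le\gamma$.

**The two ends.** Let $a\le s\le t\le b$ be integers. For the moment let $F$ depend only on the columns $\le s$ and $G$ only on the columns $>t$, with $|F|,|G|\le1$. Define:

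- for $j\ge s$, $F_j=\sum\mathbb E[F\chi(\Gamma)]$, summed over $\Gamma$ with centres $\ge a$, spans in $(-\infty,j]$, and no cut in $[s,j)$;
- for $k\le t$, $G_k=\sum\mathbb E[G\chi(\Gamma)]$, summed over $\Gamma$ with centres $\le b$, spans in $(k,\infty)$, and no cut in $(k,t]$.

By (12), for small $z$ and $i,i'\ge0$,
$$|F_{s+i}|\le e^{C|z|(s-a+1)-\beta i/2},\qquad |G_{t-i'}|\le e^{C|z|(b-t)-\beta i'/2}.\tag{14}$$
In (11), split each $\Gamma$ at its first cut $j$ and its last cut $k$ in $[s,t]$. The three parts, with $F$ attached to the first and $G$ to the last, involve disjoint sets of columns. The terms with no cut in $[s,t]$ are bounded by (12). Thus
$$e^{-z(b-a+1)}\,\mathbb E\big[Fe^{zS[a,b]}G\big]=\sum_{s\le j\le k\le t}F_jQ_{k-j}G_k+O\big(e^{C|z|(b-a)-\beta(t-s)}\big).$$

Replace $Q_{k-j}$ by $Be^{(k-j)\phi}$ and extend the sum to all $j\ge s$ and $k\le t$. Write $j=s+i$ and $k=t-i'$. The coefficient of $F_jG_k$ changes by at most
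$$Ce^{-\gamma(k-j)}=Ce^{-\gamma(t-s)}e^{\gamma(i+i')}.$$
For $j\le k$ this is (13), and for $j>k$ it follows from $|\phi|\le\gamma$. By (14) these errors are summable. We obtain
$$\mathbb E\big[Fe^{zS[a,b]}G\big]=\mathcal L_{a,s}(F)\,\mathcal R_{t,b}(G)+O\big(e^{C|z|(b-a)-\gamma(t-s)}\big),\tag{15}$$
where
$$\mathcal L_{a,s}(F)=Be^{z(1-a)}\sum_{j\ge s}F_je^{-j\phi},\qquad \mathcal R_{t,b}(G)=e^{zb}\sum_{k\le t}G_ke^{k\phi}.$$
The first factor does not depend on $(t,b,G)$, and the second does not depend on $(a,s,F)$.

**Conclusion.** Put $\kappa=z+\phi$ and $A=\mathcal L_{0,0}(1)\mathcal R_{0,0}(1)$. By (14), $A$ is holomorphic. Translation invariance gives
$$\mathcal L_{a,a}(1)=e^{-a\kappa}\mathcal L_{0,0}(1),\qquad\mathcal R_{b,b}(1)=e^{b\kappa}\mathcal R_{0,0}(1).$$
Now apply (15) with the following values of $(a,s,t,b)$.

- For (10), use $(0,0,j,j)$. Setting $z=0$ in (10) shows that $A(0)=1$.
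- For (9), compare $(-j,-j,h-1,2h)$ with $(0,0,h-1,2h)$.
- For (8), compare $(-2h,-h,h-1,2h)$ with the product of the formulas for $(-2h,-h,0,0)$ and $(0,0,h-1,2h)$.

In each case, factors $e^{C|z|h}$ (or $e^{C|z|j}$ in (10)) are absorbed by taking $z$ small.

Finally, take logarithms in (10) and apply Cauchy's estimates. This gives $\kappa'(0)=\rho$ and $\kappa''(0)=\lim_j j^{-1}\operatorname{Var}S[0,j]$. All covariances of $\eta_0$ are nonnegative by Harris' inequality. So this limit equals $\sigma^2$, and $\sigma^2\ge\rho(1-\rho)>0$. ∎

## 4. Proof of Theorem 1

Write $\kappa=\kappa(z)$, and put
$$Z_n(u,v,z)=\mathbb E\big[e^{uR_n+vL_n+z|\xi_n|};\Omega_n\big],\qquad \mathcal D_\delta=\{|\operatorname{Re}u|,|\operatorname{Re}v|,|z|<\delta\}.$$
The imaginary parts of $u$ and $v$ are unrestricted, which will be needed in Section 5.

For quantities indexed by $n$ (or $N$), write $Y\approx Y'$ if, for some $\delta,c,C>0$, we have $|Y-Y'|\le Ce^{-cn}$ on $\mathcal D_\delta$, uniformly in any other indices. Every integrand and every factor below is bounded on $\mathcal D_\delta$ by $Ce^{C\delta n}$, with $C$ independent of small $\delta$. Consequently, after decreasing $\delta$, the relation $\approx$ is preserved when we:

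- change an integrand on an event of exponentially small probability;
- multiply by one of these factors;
- sum polynomially many terms.

We decrease $\delta$ only finitely many times.

### Step 1. One edge and a fixed endpoint

For $y\in\frac N2+\mathbb Z$ define, suppressing $z$ from the notation,
$$W_N(y;u)=\mathbb E\big[e^{uR_N+zS_N[-y,R_N]};\Omega_N\big],\qquad w_N(u)=e^{-N\kappa/2}\,W_N(N/2;u).$$
Put $\varepsilon_0=\alpha/25$ and $h=\lfloor\varepsilon_0N/4\rfloor$, and suppose that $\varepsilon_0N\le y\le N$. Define $\Omega_N'$ and $R_N'$ like $\Omega_N$ and $R_N$, but using only the bonds in $\{x\ge-h\}$. Let
$$G=1_{\Omega'_N}\exp\Big(uR_N'+z\sum_{-y+2h<x\le R'_N}\eta_N^h(x)\Big).$$
Since $y\ge4h$, this variable depends only on the bonds in $\{x\ge-y+h\}$.

By Lemma 6 and (5), the following holds outside an event of exponentially small probability. The indicators of $\Omega_N$ and $\Omega_N'$ agree; on $\Omega_N$ we have $R_N=R_N'\ge-h\ge-y+2h$; and
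$$1_{\Omega_N}e^{uR_N+zS_N[-y-j,R_N]}=e^{zS_N[-y-j,\,-y+2h]}\,G\qquad\text{for all }j\ge0.\tag{16}$$
Apply (9), translated to the site $(-y,N)$, after dividing $G$ by its bound $Ce^{C\delta N}$. This gives $W_N(y+j;u)\approx e^{j\kappa}W_N(y;u)$ for $0\le j\le N$. Comparing $y$ with $N/2$, we get
$$W_N(y;u)\approx e^{y\kappa}w_N(u),\qquad\varepsilon_0N\le y\le N.\tag{17}$$

### Step 2. A renewal equation for $w_N$

Decompose $W_N(N/2;u)$ according to the first positive break time $k$ and the value $x=R_k$, using (7). By Lemma 5 we may discard the terms with $k>N/4$. In each remaining term, use (5) to replace $\eta_N$ by $\eta_N^{N-k}$.

This truncated field and the cluster of $(x,k)$ depend only on bonds above level $k$. They are therefore independent of $E_k\cap\{R_k=x\}$. Factor out the probability of that event, undo the truncation, and translate $(x,k)$ to the origin. The result is
$$W_N(N/2;u)\approx\sum_{k\le N/4}\sum_x\mathbb P(E_k,R_k=x)\,e^{ux}\,W_{N-k}(N/2+x;u).$$
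Here $|x|\le N/8$, so (17) applies to every term. Put $f_k(u)=\mathbb E[e^{uR_k};E_k]$. Restoring the terms with $k>N/4$ by Lemma 5, we find
$$w_N(u)\approx\sum_{k=1}^Nf_k(u+\kappa)\,w_{N-k}(u).\tag{18}$$
The difference between the two sides is holomorphic in $(u,z)$. So (18) is an equation of the form treated in Lemma 7.

Define $\lambda$ near $0$ by
$$\sum_kf_k(u)e^{-k\lambda(u)}=\mathbb E\,e^{u\Delta-\lambda(u)K}=1,\qquad\lambda(0)=0.\tag{19}$$
Lemma 7(b) gives a holomorphic function $B_1$ such that, near $(u,z)=(0,0)$,
$$w_N(u)=B_1(u,z)\,e^{N\lambda(u+\kappa)}+O(e^{-cN}).\tag{20}$$

Next, $f_1(u)=pe^{u/2}+p(1-p)e^{-u/2}$. Hence $\sum_k|f_k(it)|<1$ for $0<|t|\le\pi$. By Lemma 7(a) and compactness, for each $t_0>0$ there are $\delta,c,C>0$ such that
$$|w_N(u)|\le Ce^{-cN}\quad\text{if }|\operatorname{Re}u|,|z|<\delta\text{ and }t_0\le|\operatorname{Im}u|\le\pi.\tag{21}$$

### Step 3. Separating the two edges

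Let $m$ be an integer with $n/5\le m\le n/4$. On $\Omega_n$, consider the first $k\ge m$ for which both $\mathbf r_k\to n$ and $\mathbf l_k\to n$. By (P2), the event that this time equals $k$ is $E_{m,k}\cap\{\mathbf r_k\to n,\ \mathbf l_k\to n\}$. Decompose also according to $x=L_k$ and $y=R_k$, and put
$$\pi_m(k,x,y)=\mathbb P(E_{m,k},\,L_k=x,\,R_k=y).$$
By Lemma 5 and (4), we may restrict to the index set
$$\mathcal I_m=\{(k,x,y):\ m\le k\le2m,\ \ x,y\in\tfrac k2+\mathbb Z,\ \ \alpha m/4<x,y\le m\}.$$
Put $N=n-k$, so that $n/2\le N\le n$. Use (6) and (P1), truncate the field at depth $N$, factor out $\pi_m$, and undo the truncation as in Step 2. This gives
$$Z_n\approx\sum_{\mathcal I_m}\pi_m(k,x,y)\;\mathbb E\big[e^{uR+vL+zS_n[-L,R]};\ (y,k)\to n,\ (-x,k)\to n\big].$$
Here $R$ is the right edge at level $n$ of the cluster of $(y,k)$, and $-L$ is the left edge at level $n$ of the cluster of $(-x,k)$.

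Choose $o\in\{0,\frac12\}$ so that $(o,n)$ is a site. For large $n$, both $y-o$ and $x+o$ lie in $[\varepsilon_0N,N]$. Apply the construction of Step 1 to the cluster of $(y,k)$, and its mirror image to the cluster of $(-x,k)$, both with fixed endpoint $(o,n)$. Outside an event of exponentially small probability, the last integrand, including its indicator, equals
$$e^{uy+vx}\,F\,e^{zS_n[o-2h,\,o+2h]}\,G.$$
Here $F$ depends only on bonds weakly to the left of $o-h$, and $G$ only on bonds weakly to the right of $o+h$. By (8), and then (16) applied to each factor, its expectation is
$$\approx A(z)^{-1}e^{uy+vx}\,W_N(y-o;u)\,W_N(x+o;v).$$
Using (17), we conclude that
$$Z_n\approx A(z)^{-1}\sum_{\mathcal I_m}\pi_m(k,x,y)\,e^{(u+\kappa)y+(v+\kappa)x}\,w_{n-k}(u)\,w_{n-k}(v).\tag{22}$$

### Step 4. Convergence of the prefactor

Insert (20) into (22). In a sufficiently small neighbourhood of $0\in\mathbb C^3$ we get, uniformly for $n/5\le m\le n/4$,
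$$e^{-n\Lambda}Z_n=\frac{B_1(u,z)B_1(v,z)}{A(z)}\sum_{\mathcal I_m}\pi_m(k,x,y)\,e^{(u+\kappa)y+(v+\kappa)x-k\Lambda}+O(e^{-cn}).$$
The main term depends on $m$ but not on $n$. For large $n$, the value $m=\lfloor n/4\rfloor$ is admissible for both $n$ and $n+1$. Hence
$$e^{-(n+1)\Lambda}Z_{n+1}-e^{-n\Lambda}Z_n=O(e^{-cn}).$$
So $e^{-n\Lambda}Z_n$ converges uniformly and exponentially fast to a holomorphic function, which we call $\rho\Psi$. Since $Z_n(0)=\rho_n$, we have $\Psi(0)=1$.

By (4), for all $\zeta\in\mathbb C^3$ with sufficiently small real part,
$$\rho\,\bar{\mathbb E}e^{\zeta\cdot X_n}=Z_n(\zeta)+O(e^{-cn}).\tag{23}$$
Shrinking the neighbourhood once more turns the additive errors into relative ones. This proves the asymptotic formula. The functions $\lambda,\kappa,\Psi$ are real at real arguments by construction.

Taking $v=z=0$ in the formula shows that $(R_n-\lambda'(0)n)/\sqrt n\Rightarrow N(0,\lambda''(0))$. Therefore $\lambda'(0)=\alpha/2$ and $\lambda''(0)=\sigma_e^2/4$. Differentiating (19) gives
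$$\mathbb E\big(\Delta-\tfrac\alpha2K\big)=0,\qquad\lambda''(0)\,\mathbb EK=\mathbb E\big(\Delta-\tfrac\alpha2K\big)^2.\tag{24}$$
The last quantity is positive, because $(\Delta,K)$ takes both values $(\pm\frac12,1)$. The expansion of $\kappa$ is part of Proposition 8. ∎

By Chernoff's bound, Theorem 1 implies that for every $\varepsilon>0$,
$$\bar{\mathbb P}(|X_n/n-\mu|>\varepsilon)\le Ce^{-c(\varepsilon)n}.\tag{25}$$

## 5. Proof of Theorem 2

**Lemma 9.** For every $t_0>0$ there are $\delta,c,C>0$ such that
$$\big|\bar{\mathbb E}e^{(\theta+it)\cdot X_n}\big|\le Ce^{-cn}$$
for all $\theta\in\mathbb R^3$ with $|\theta|\le\delta$ and all $t\in[-\pi,\pi]^3$ with $|t|_\infty\ge t_0$.

*Proof.* By (23) it suffices to bound $Z_n(\theta+it)$. By (21) and (22), there is $\delta_1\in(0,t_0)$ such that the bound holds when $|\theta|,|t_3|\le\delta_1$ and $\max(|t_1|,|t_2|)\ge t_0$. It remains to treat $|t_3|\ge\delta_1$.

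Given $\mathcal F_{n-1}$, the indicators $1\{x\in\xi_n\}$ are independent Bernoulli variables with parameters in $\{0,p,2p-p^2\}$. Conditioning further on $\Omega_n$ and on the values of $R_n,L_n$ does not affect the indicators with $-L_n<x<R_n$. The number of these with nonzero parameter is determined by the conditioning, and is at least $|\xi_n|-2$.

There is $b>0$, which we may take as small as we like, such that
$$|1-q+qe^{\theta_3+it_3}|\le e^{-b}$$
for $q\in\{p,2p-p^2\}$, $\delta_1\le|t_3|\le\pi$ and small $\theta_3$. Therefore
$$|Z_n(\theta+it)|\le Ce^{|\theta|n}\,\mathbb E[e^{-b|\xi_n|};\Omega_n]\le Ce^{n(|\theta|+\Lambda(0,0,-b))}.$$
Since $\partial_z\Lambda(0)=\alpha\rho>0$, we have $\Lambda(0,0,-b)<0$ for small $b$. Now take $\delta$ small. ∎

Choose $t_0$ so small that, for $|\theta|_\infty,|t|_\infty\le t_0$, Theorem 1 applies at $\theta+it$ and
$$\operatorname{Re}\Lambda(\theta+it)-\Lambda(\theta)\le-c|t|^2.\tag{26}$$
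This is possible because $\nabla^2\Lambda(0)$ is positive definite. Let $\theta=\theta(k/n)$. Since $X_n-k\in\mathbb Z^3$, Fourier inversion gives
$$e^{nI(k/n)}\,\bar{\mathbb P}(X_n=k)=\frac1{(2\pi)^3}\int_{[-\pi,\pi]^3}e^{-n\Lambda(\theta)-it\cdot k}\;\bar{\mathbb E}e^{(\theta+it)\cdot X_n}\,dt .$$
Take $\varepsilon$ so small that Lemma 9 applies to $\theta$ and $|\Lambda(\theta)|$ is less than half the rate $c$ in that lemma. Then the region $|t|_\infty\ge t_0$ contributes an exponentially small amount.

In the remaining region, up to an exponentially small error, the integrand is
$$\Psi(\theta+it)\exp\big\{n\big[\Lambda(\theta+it)-\Lambda(\theta)-it\cdot\nabla\Lambda(\theta)\big]\big\}.$$
Put $t=s/\sqrt n$. By (26), the region $|s|>n^{1/10}$ contributes less than any power of $1/n$. For $|s|\le n^{1/10}$, Taylor's formula writes the integrand as
$$e^{-\frac12s\cdot\nabla^2\Lambda(\theta)s}\Big(\Psi(\theta)+\frac{P_\theta(s)}{\sqrt n}+O\Big(\frac{1+|s|^6}n\Big)\Big),$$
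uniformly in $\theta$, where $P_\theta$ is an odd polynomial. The odd term integrates to zero, and the Gaussian integral gives the stated formula. For a subvector, use the same argument with the omitted coordinates of $\theta$ and $t$ equal to zero.

To verify (1), write $\theta(x)=(u,v,z)$, $u'=u+\kappa(z)$ and $v'=v+\kappa(z)$. The equation $\nabla\Lambda(\theta)=x$ reads
$$x_1=\lambda'(u'),\qquad x_2=\lambda'(v'),\qquad x_3=(x_1+x_2)\kappa'(z).\tag{27}$$
Also
$$I(x)=[u'x_1-\lambda(u')]+[v'x_2-\lambda(v')]+[zx_3-(x_1+x_2)\kappa(z)].$$
By (27), the three brackets are the three terms of (1). ∎

## 6. Proof of Theorem 3

**Lemma 10.** For every $C_0$ there is $\varepsilon_1>0$ with the following property. Fix $\varepsilon\in(0,\varepsilon_1]$. Let $Y_n$ take values in a translate of $a_n\mathbb Z$, where $0<a_n\le C_0/\sqrt n$. Suppose that $\mathbb P(|Y_n|>\varepsilon\sqrt n)\le Ce^{-cn}$, and that
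$$\Big|\log\frac{\mathbb P(Y_n=y)}{a_n\varphi(y)}\Big|\le C_0\frac{1+|y|^3}{\sqrt n}\tag{28}$$
at all lattice points with $|y|\le\varepsilon\sqrt n$. Then the law of $Y_n$ satisfies (2) on some range $0\le x\le\varepsilon'\sqrt n$, and it satisfies (3). The constants depend only on $C_0,\varepsilon,C,c$.

*Proof.* By symmetry it suffices to treat the upper tail. Let $x'$ be the first lattice point above $x$. Compare each lattice term with the integral over the cell $[y,y+a_n)$. This gives
$$\mathbb P(x<Y_n\le\varepsilon\sqrt n)=\int_{x'}^{M}\varphi(y)e^{\vartheta(y)}\,dy,\qquad|\vartheta(y)|\le C_1\frac{1+y^3}{\sqrt n},$$
where $M=\varepsilon\sqrt n+O(a_n)$ and $C_1$ depends only on $C_0$.

Put $y=x'+r$, so that $y^3\le4x'^3+4r^3$. If $\varepsilon_1$ is small, then $4C_1r^3/\sqrt n\le r^2/4$ throughout the integral. Hence
$$\big|e^{\pm4C_1r^3/\sqrt n}-1\big|\le Cn^{-1/2}r^3e^{r^2/4}.$$
Moreover
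$$\int_0^\infty\varphi(x'+r)\,r^3e^{r^2/4}\,dr\le\frac{C\varphi(x')}{1+x'}\le C(1-\Phi(x')).$$
For $x\le\varepsilon'\sqrt n$ with $\varepsilon'$ small, both $1-\Phi(M)$ and $\mathbb P(Y_n>\varepsilon\sqrt n)$ are $O(n^{-1/2}(1-\Phi(x')))$. Together these bounds give
$$\mathbb P(Y_n>x)=(1-\Phi(x'))\exp O\big((1+x^3)/\sqrt n\big).$$
The derivative of $\log(1-\Phi(x))$ is $O(1+x)$, so we may replace $x'$ by $x$. This proves (2).

Estimate (3) follows from (2) for $|x|\le n^{1/6}$, and from monotonicity of the tails for larger $|x|$. ∎

**Deterministic centring.** The function $\Lambda(0,0,z)$ has first and second derivatives $\alpha\rho$ and $\sigma_*^2$ at $0$. Its Legendre transform at $\alpha\rho+a$ is therefore $a^2/(2\sigma_*^2)+O(|a|^3)$. The prefactor in Theorem 2 for $|\xi_n|$ is $(2\pi\sigma_*^2n)^{-1/2}(1+O(|a|))$. So $V_n$ satisfies (28). By (25), Lemma 10 applies.

**Random centring.** Condition on $(R_n,L_n)=(k_1,k_2)$, and put $D=k_1+k_2=d_n-1$. Divide the formula of Theorem 2 for $X_n$ by the formula for $(R_n,L_n)$. By (1), the quotient of the exponential factors is $e^{-D\kappa^*(k_3/D)}$. The quotient of the prefactors is $n^{-1/2}$ times a smooth positive function of $x=k/n$.

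We evaluate this quotient when $x_3=\rho(x_1+x_2)$. There (27) gives $\theta=(u,v,0)$, where $(u,v)$ is also the saddle point for $(R_n,L_n)$. So the factors $\Psi$ cancel. The two Hessian determinants are $\lambda''(u)\lambda''(v)(x_1+x_2)\sigma^2$ and $\lambda''(u)\lambda''(v)$. Hence, uniformly for $k/n$ near $\mu$,
$$\bar{\mathbb P}\big(|\xi_n|=k_3\mid R_n=k_1,L_n=k_2\big)=\frac{\exp\big\{-D\kappa^*(k_3/D)+O\big(|k_3/D-\rho|+1/n\big)\big\}}{\sqrt{2\pi\sigma^2D}}.$$
Now $\kappa^*(\rho+a)=a^2/(2\sigma^2)+O(|a|^3)$, and $\rho_nd_n=\rho D+O(1)$. So the conditional law of $U_n$ satisfies (28). This holds with one constant $C_0$ and all small $\varepsilon$, for all $(k_1,k_2)/n$ in a fixed neighbourhood of $(\alpha/2,\alpha/2)$.

Fix such an $\varepsilon\le\varepsilon_1$. By (25), $\bar{\mathbb P}(|U_n|>\varepsilon\sqrt n)\le Ce^{-c_1n}$ for some $c_1>0$. By Theorem 2, after shrinking the neighbourhood, $\bar{\mathbb P}(R_n=k_1,L_n=k_2)\ge e^{-c_1n/2}$ for large $n$. So the conditional probability of $\{|U_n|>\varepsilon\sqrt n\}$ is at most $Ce^{-c_1n/2}$. Lemma 10 gives the conditional forms of (2) and (3).

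By (25), the excluded values of $(R_n,L_n)$ have exponentially small total probability. Averaging therefore gives the unconditional forms, after decreasing the constant in the range of $x$.

Finally, by (28), the law of $V_n$ and the conditional laws of $U_n$ have atoms of mass at least $cn^{-1/2}$. Since $\Phi$ is continuous, the order in (3) cannot be improved for them. ∎

## 7. Proof of Theorem 4

By (2), $\bar{\mathbb P}(|U_n|>x\sqrt{2\log n})=n^{-x^2+o(1)}$ for fixed $x>0$. This is summable when $x>1$. Hence $\limsup|U_n|/\sqrt{2\log n}\le1$ a.s.

For the lower bound we work under $\mathbb P$ and treat the plus sign; the minus sign is identical. For an interval $J$ of sites of level $n$, put $\hat S_n(J)=\sum_{x\in J}(\eta_n(x)-\rho)$. By (10), uniformly in $J$ and in small real $t$,
$$\log\mathbb Ee^{t\hat S_n(J)}=|J|\big(\tfrac12\sigma^2t^2+O(|t|^3)\big)+O(1).\tag{29}$$
Fix $\varepsilon,x\in(0,1)$. Let $J_n$ be the set of sites of level $n$ within distance $(1-\varepsilon)\alpha n/2$ of $0$.

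**The central interval.** By (29) and the Gärtner–Ellis theorem, $\hat S_n(J_n)/\sqrt{|J_n|\log n}$ satisfies a large deviation principle with speed $\log n$ and rate function $y^2/(2\sigma^2)$. So the events
$$H_n=\big\{\hat S_n(J_n)>x\sigma\sqrt{2|J_n|\log n}\big\}$$
have probability $n^{-x^2+o(1)}$. Define $H_n'$ in the same way, using $\eta_n^{h}$ with $h=\lceil\log^2n\rceil$ in place of $\eta_n$. By (5), $\mathbb P(H_n\triangle H_n')\le Cne^{-c\log^2n}$, which is summable.

Choose $1<a<x^{-2}$ and put $n_j=\lfloor j^a\rfloor$. For large $j$ the events $H'_{n_j}$ depend on disjoint horizontal strips of bonds, so they are independent. Their probabilities are $j^{-ax^2+o(1)}$, which have infinite sum. By the two Borel–Cantelli lemmas, $H_n$ occurs infinitely often a.s.

**Short intervals.** If $|J|\le\varepsilon n$, apply (29) with $t=\pm(2/\sigma)\sqrt{\log n/(\varepsilon n)}$. For large $n$ this gives
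$$\mathbb P\big(|\hat S_n(J)|>4\sigma\sqrt{\varepsilon n\log n}\big)\le Ce^{-8\log n+4\log n}=Cn^{-4}.$$
There are $O(n^2)$ intervals in $[-n,n]$. So a.s., for all large $n$, every such interval with $|J|\le\varepsilon n$ satisfies $|\hat S_n(J)|\le4\sigma\sqrt{\varepsilon n\log n}$.

**Conclusion for $U_n$.** By (4), (5) and (6), a.s. on $\Omega_\infty$,
$$|\xi_n|-\rho_nd_n=\hat S_n([-L_n,R_n])+o(1),\qquad d_n\sim\alpha n .$$
For large $n$, the interval $[-L_n,R_n]$ consists of $J_n$ and two intervals of at most $\varepsilon n$ sites each. Therefore
$$\limsup_n\frac{U_n}{\sqrt{2\log n}}\ge x\sqrt{1-\varepsilon}-8\sqrt{\frac{\varepsilon}{2\alpha}} .$$
Let $x\uparrow1$ and $\varepsilon\downarrow0$ along sequences. This proves the first assertion.

**Deterministic centring.** Let $k_1<k_2<\cdots$ be the positive times with $\mathbf r_k\to\infty$. By (24), under $\bar{\mathbb P}$ the sequence $R_{k_j}-\alpha k_j/2$ is a centred random walk with finite variance. By Lemma 5, $k_{j+1}-k_j=O(\log j)$ a.s. By (P1), $|R_n-R_{k_j}|\le(n-k_j)/2$ for $n\ge k_j$.

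The classical law of the iterated logarithm now gives $R_n-\alpha n/2=O(\sqrt{n\log\log n})$ a.s. The same holds for $L_n$. Hence, $\bar{\mathbb P}$-a.s.,
$$|\xi_n|-\alpha\rho n=\sigma\sqrt{d_n}\,U_n+O\big(\sqrt{n\log\log n}\big),$$
and the second assertion follows from the first. ∎
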